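\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\sm}{\setminus}
\newcommand{\cj}{{\rm conj}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title[Discriminants of parabolic and hyperbolic singularities]{Complements of discriminants of real parabolic and hyperbolic function singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy types of the connected components of the discriminant complements of all real {\em parabolic} and {\em hyperbolic} function singularities, that is, of all unimodal singularities outside the fourteen exceptional families. Every component is aspherical, and is homotopy equivalent to an explicit nonpositively curved complex of dimension at most two. In the parabolic case it is contractible or homotopy equivalent to a circle. We list the circles, and so prove Vassiliev's conjecture on the $P_8^2$ singularities. We also count the components for every real form of every singularity $T_{p,q,r}$. In the parabolic case our formulas give the numbers found by Vassiliev with the help of a computer.
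\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and terminology}
Let $\{f_\lambda\}$ be a real versal deformation of a function singularity. Its {\em discriminant} consists of the parameters $\lambda$ for which the hypersurface $f_\lambda=0$ has a {\em real} singular point near the origin. Locally, wavefronts of hyperbolic equations are such discriminants, and wave functions are regular on the components of their complements. The homotopy type of the complement does not depend on the versal deformation. It is also unchanged by stable equivalence and by multiplying the function by a unit.

For simple singularities all the components are contractible \cite{LoR}. Vassiliev \cite{V2} listed the components for the parabolic singularities. He found non-trivial first homology in four of them and conjectured it in five more, but their homotopy types remained unknown. We find these homotopy types, and solve both problems, enumeration and homotopy type, for the next part of Arnold's hierarchy: the infinite series of hyperbolic singularities.

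By the real classification \cite[\S 17]{AVGZ}, each hyperbolic singularity is reduced by the above equivalences to one of the forms
\begin{align}
&-xyz+\e_1x^p+\e_2y^q+\e_3z^r, && \e_i=\pm1, \label{split}\\
&-(x^2+y^2)z+2\,{\rm Re}\,(x+\ii y)^p+\e z^r, && \e=\pm1,\ q=p, \label{nonsplit}
\end{align}
where $1/p+1/q+1/r<1$. We call these forms {\em split} and {\em non-split}. They cover the series $J_{10+k}$, $X_{9+k}$, $Y_{r,s}$, $\tilde Y_r$, $P_{8+k}$, $R_{l,m}$, $\tilde R_m$, $T_{p,q,r}$ and $\tilde T_{p,m}$. The parabolic classes $P_8$, $X_9$, $J_{10}$ correspond to the triples $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. Their real forms are denoted as in \cite{V2}.

\subsection{Structure and interpretation of results}

\begin{theorem}
\label{main}
Consider the discriminant complement of any real parabolic or hyperbolic singularity.

1. Each of its components is homotopy equivalent to an explicit finite nonpositively curved complex of dimension at most two. In particular, it is aspherical. Dimension two is needed for some hyperbolic singularities.

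2. For singularities of corank two, each component is homotopy equivalent to a graph. For parabolic and for non-split singularities, each component is contractible or homotopy equivalent to a circle, see Table~\ref{t1}.

3. The number of components is given by formula $(\ref{count})$ for the singularities $(\ref{split})$, and by formula $(\ref{count2})$ for the singularities $(\ref{nonsplit})$.
\end{theorem}

\begin{table}[h]
\caption{Components for parabolic singularities}
\label{t1}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Class & $X_9^{\pm}$ & $X_9^1$ & $X_9^2$ & $J_{10}^1$ & $J_{10}^3$ & $P_8^1$ & $P_8^2$\\
\hline
All components \cite{V2} & 7 & 14 & 52 & 13 & 33 & 7 & 15\\
\hline
Contractible & 4 & 14 & 52 & 13 & 33 & 6 & 10\\
\hline
Circles & 3 & 0 & 0 & 0 & 0 & 1 & 5\\
\hline
\end{tabular}
\end{table}

For example, there are 29 components for $J_{11}=T_{2,3,7}$, 44 or 14 for the real forms of $X_{10}=T_{2,4,5}$, and 17 for each real form of $P_9=T_{3,3,4}$.

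Theorem \ref{main} is the union of Proposition \ref{dict} and Theorems \ref{thK}, \ref{thcount}, \ref{thns} and \ref{thpar}. The last of these names the non-contractible parabolic components and proves the conjecture from \cite[\S 4.6]{V2}. Our method does not apply to the fourteen exceptional unimodal families, and we prove nothing about them.

\subsection{On the method}
Looijenga described the complex parameter space as a quotient of a tube domain by a reflection group. In \S\ref{model} we make this description compatible with the real structure. In \S\ref{strata} we stratify the real complement by the faces of the Weyl chamber, in the spirit of the Fox--Neuwirth cells \cite{FN}. Most strata do not affect the homotopy type. The others form the complexes studied in \S\S\ref{secsplit}--\ref{secpar}. No computer is used.

\subsection{On earlier work}
The use of involutions in the monodromy group to study real discriminants is due to Looijenga \cite{LoR}. Viro \cite{Viro} found the topological types of smoothings of $X_9$ and $J_{10}$. The lists of \cite{V2} were conjectured, with one correction, in \cite{V1}. Finashin and Kharlamov \cite{FK} classified real affine cubic surfaces, which gives the components for $P_8$ up to the involution $f(x,y,z)\mapsto -f(-x,-y,-z)$.

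Real cusp singularities and their deformations were studied by Wall \cite{W1}, \cite{W2}. We could not consult the full texts of these papers, so we claim no priority for the reduction to involutions in \S\ref{model}, which we prove in full. We know of no earlier source for the homotopy types or for the counting formulas.

\subsection*{A notation}
We write $(p_1,p_2,p_3)=(p,q,r)$ and $n=p+q+r-2$. A Dynkin diagram is {\em spherical} if all its components are of types $A$, $D$, $E$.

\section{The toric model}
\label{model}

\subsection{Looijenga's uniformization}
Let $1/p+1/q+1/r\le1$. Let $\Gamma=\Gamma_{p,q,r}$ be the tree with centre $0=(i,0)$ and three {\em arms} $(i,1),\dots,(i,p_i-1)$, $i=1,2,3$. It has $n$ vertices. Prolong the arms by {\em frozen} vertices $(i,p_i)$, and assign constants $\zeta_{i,p_i}$ to them. For $\zeta=u+\ii h\in\C^\Gamma$ put
$$\alpha_v(\zeta)=\sum_{w\sim v}\zeta_w-2\zeta_v,\qquad t_v=e^{2\pi\ii\zeta_v},$$
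where the sum includes the frozen neighbours. We write $\alpha_v(h)$ for ${\rm Im}\,\alpha_v(\zeta)$.

The reflections $\zeta_v\mapsto\zeta_v+\alpha_v(\zeta)$ generate the Weyl group $W$ of $\Gamma$. Put $\tilde W=\Z^\Gamma\rtimes W$. The images of the functions $\alpha_v$ under $\tilde W$ are the {\em affine roots}, and their zero sets are the {\em mirrors}.

In the hyperbolic case take the frozen $\zeta_{i,p_i}$ real. For $H\ge0$, let $I_H$ be the set of points $h$ in the open Tits cone such that $(wh)_v>H$ for all $w\in W$ and $v\in\Gamma$. Put $\Omega=\Omega_H=\R^\Gamma+\ii I_H$. In the parabolic case let ${\bf m}=(m_v)$ be the vector of marks of the affine diagram $\Gamma$. Then $\sum m_v\alpha_v$ is a constant $\tau$. We require ${\rm Im}\,\tau>0$ and put $\Omega=\C^\Gamma$.

In both cases $\Omega$ is convex, and each $W$-orbit of imaginary parts contains exactly one $h$ with all $\alpha_v(h)\ge0$. For this representative the set $J(h)=\{v:\alpha_v(h)=0\}$ is spherical, and its Weyl group is the stabilizer of $h$. Every spherical subset of $\Gamma$ occurs.

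Let $S$ be the base of the complex semi-universal deformation of the surface singularity. In the parabolic case, let $S\cong\C^n$ be its slice with a fixed value of the modulus. Let $\Sigma\subset S$ be the discriminant, and let $Z\subset\Sigma$ be the set of fibres with a non-simple singular point. It has codimension at least two. Let $L$ be the second homology group of a smooth fibre.

\begin{theorem}[Looijenga]
\label{loo}
{\rm (a) (\cite{Lo80}, \cite{Lo81}; see also \cite{Ga}, and \cite{PS} for higher multiplicities.)} In the hyperbolic case, for large $H$ there is a holomorphic map $\pi:\Omega_H\to S\sm Z$ inducing an open embedding of $\Omega_H/\tilde W$. The sets $\pi(\Omega_H)$ are cofinal among the complements of $Z$ in neighbourhoods of $0$. The set $\pi^{-1}(\Sigma)$ is the union of the mirrors. The lattice $L$ with its monodromy action is the $\tilde W$-module of affine functions spanned by $1$ and the $\alpha_v$. The vanishing cycles are the affine roots, and $1$ generates the radical.

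{\rm (b) (\cite{Lo76}, \cite{Lo78}.)} In the parabolic case, let $(1,\tau)$ be any oriented basis of the rescaled period lattice of the elliptic curve at infinity. Then $S\sm0\cong\Omega/\tilde W$, the discriminant corresponds to the mirrors, and the $\C^*$-action corresponds to the translations along ${\bf m}$. The monodromy acts on $L$ modulo its radical, which is the root lattice $E_{n-1}$, through the finite Weyl group. \hfill$\Box$
\end{theorem}

\subsection{Real structures}
Let $\sigma$ be the identity of $\Gamma$ or, if $p=q$, the transposition of the first two arms. Put $\iota(\zeta)=-\sigma\bar\zeta$, so that $\iota$ sends $t_v$ to $\bar t_{\sigma v}$.

\begin{definition}\rm
In a {\em split model}, $\sigma=1$ and the frozen $t_{i,p_i}$ are real, with signs $\e_i$. In a {\em non-split model}, $\sigma\ne1$, $t_{1,p}=t_{2,p}>0$, and $t_{3,r}$ is real with sign $\e$. The {\em model complement} $\M$ is the set of $\iota$-fixed points of $\Omega/\tilde W$ at which no local branch of the image of the mirrors is $\iota$-invariant.
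\end{definition}

The local branches of $\Sigma$ correspond to the singular points of the fibre. They also correspond to the irreducible components of the root system of the stabilizer in $\tilde W$. Thus invariant branches correspond to real singular points. A fibre has at most one non-simple singular point, since $L$ has no isotropic subgroup of rank four. So the real points of $Z$ lie in the real discriminant.

For $s_i=\pm1$ and $c=s_1s_2s_3$, the substitution $t_{i,j}\mapsto cs_i^jt_{i,j}$ identifies the split models with signs
\begin{equation}
\label{signs}
(\e_i)\qquad\mbox{and}\qquad(cs_i^{p_i}\e_i).
\end{equation}

\begin{lemma}
\label{nf}
Let an antiholomorphic affine automorphism of $\Omega$ normalize $\tilde W$ and $\Z^\Gamma$, and let its square lie in $\tilde W$. Then, modulo $\tilde W$ and after a translation of coordinates, it is the involution $\iota$ of a model.
\end{lemma}

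\pf Multiplying it by an element of $W$, we may assume that it preserves the fundamental chamber. It is then $\zeta\mapsto-\sigma\bar\zeta+b$ for an involution $\sigma$ of $\Gamma$. Its square is the translation by a $\sigma$-anti-invariant integer vector, and such a vector lies in $(1-\sigma)\Z^\Gamma$. So a change of $b$ by an integer vector makes the map an involution. Take one of its fixed points as the origin.

The functions $\alpha_v$ now have constant terms. Remove them from the centre outwards by rescaling the coordinates $t_v$, compatibly with $\iota$. Only the frozen values remain. If $\sigma\neq1$, a rotation $t_{1,j}\mapsto e^{\ii j\vartheta}t_{1,j}$, $t_{2,j}\mapsto e^{-\ii j\vartheta}t_{2,j}$ makes $t_{1,p}$ positive. \epf

\subsection{The model of a hyperbolic singularity}

\begin{proposition}
\label{dict}
The discriminant complement of the singularity $(\ref{split})$ or $(\ref{nonsplit})$ is homotopy equivalent to the split or, respectively, non-split model complement with the same signs.
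\end{proposition}

The semi-universal deformation of the complex surface singularity is
$$F_a=-xyz+x^p+y^q+z^r+a_0+\sum_{j<p} a_{1,j}x^j+\sum_{j<q} a_{2,j}y^j+\sum_{j<r} a_{3,j}z^j .$$
The discriminant of a miniversal deformation of the function is the product of its discriminant with a line, also over $\R$.

Take the frozen $t_{i,p_i}$ equal to 1. Let $G$ be the finite group of points $g\in(\C^*)^\Gamma$ with $g_v^2=\prod_{w\sim v}g_w$ for all $v$. Explicitly, $g_{i,j}=g_0\lambda_i^j$, where $g_0\lambda_i^{p_i}=g_0\lambda_1\lambda_2\lambda_3=1$. The group
$$\G=G\rtimes({\rm Aut}\,\Gamma\times\langle\cj\rangle)$$
acts on the coordinates $t_v$, and by the same formulas on the coordinates $a_v$. The second action comes from maps of fibres, since $F_{ga}(x,y,z)=g_0F_a(\lambda_1x,\lambda_2y,\lambda_3z)$.

A complex rescaling identifies the deformation of (\ref{split}) with $\{F_a\}$, equipped with an antiholomorphic involution $\gamma\in\G$. The same rescaling identifies the corresponding model with $\Omega/\tilde W$, equipped with the same $\gamma$. This also holds for (\ref{nonsplit}), in the coordinates $x\pm\ii y,z$. So it remains to compare the two actions of $\gamma$.

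\begin{lemma}
\label{lin}
The map $\pi$ can be chosen so that $\gamma\circ\pi=\pi\circ\varphi(\gamma)$ for all $\gamma\in\G$, where $\varphi$ is an automorphism of $\G$.
\end{lemma}

\pf We use Cartan's averaging argument. For $H'\gg H$, each $\gamma\in\G$ lifts to a map $\tilde\gamma:\Omega_{H'}\to\Omega_H$, because $\pi$ is a simply connected orbifold covering. This lift determines an automorphism of $L$ that preserves the vanishing cycles. Up to sign, this automorphism is induced by an affine map $A$ of $\R^\Gamma$, and $\tilde\gamma g=AgA^{-1}\tilde\gamma$ for $g\in\tilde W$. Extend $A$ to $\C^\Gamma$, holomorphically or antiholomorphically according to $\gamma$. Then $A^{-1}\tilde\gamma={\rm id}+b$, where $b$ is holomorphic, $\Z^\Gamma$-periodic and $W$-equivariant.

Let $k\in I_0$ be an integer vector. The rays $\zeta+\omega k$, ${\rm Im}\,\omega>0$, stay in $\Omega_{H'}$. On such a ray, each function $t_v\circ\tilde\gamma$ is a bounded, nowhere zero, (anti)holomorphic function of $e^{2\pi\ii\omega}$. So it is a non-negative power of this variable (or of its conjugate) times a unit.

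This has two consequences. First, the action of $A$ on $h$ maps $I_0$ into its closure. Hence it permutes the Weyl chambers, and $A$ represents an element $\varphi(\gamma)\in\G$. Second, $b$ is bounded on the rays, so its Fourier exponents are non-negative on $I_0$. Its constant term is $W$-invariant, hence zero. So $b$ and $db$ tend to zero along the rays.

Let $\psi$ be the average of the maps $A^{-1}\tilde\gamma$ over $\gamma\in\G$. It commutes with $\tilde W$ and satisfies $\psi\tilde\gamma=A\psi$. It descends to a holomorphic germ $\bar\psi:(S,0)\to(S,0)$, because $Z$ has codimension at least two.

The periodic function $\mathcal J=\det d\pi$ also has Fourier exponents non-negative on $I_0$, as $\pi$ is bounded. Along a generic ray one exponent dominates. Therefore the Jacobian of $\bar\psi$, which equals $\mathcal J(\psi(\zeta))\mathcal J(\zeta)^{-1}\det d\psi$, tends to 1. So $\bar\psi$ is invertible. It maps the irreducible germ $\Sigma$ into itself, hence onto itself. Replace $\pi$ by $\bar\psi^{-1}\pi$. The homomorphism $\varphi$ is injective because $\G$ acts faithfully on $S$. \epf

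\noindent{\it Proof of Proposition \ref{dict}.}
Dilations of $h$ show that the model complements for different $H$ are included in one another by homotopy equivalences. So it suffices to prove that $\varphi$ preserves each conjugacy class of antiholomorphic involutions of $\G$. By Lemma \ref{nf} and (\ref{signs}), there are at most two non-split classes. There are at most two split classes unless $p,q,r$ are all even. In that case the signs $\e_i$ matter only up to a common factor.

Let $P_i$ be polynomials of degrees $p_i$ with $P_i(0)=1$ and $P_i'(0)\ne0$. For small $t>0$ consider the perturbation
$$-xyz+t\big(P_1(t^{-1/p}x)+P_2(t^{-1/q}y)+P_3(t^{-1/r}z)-2\big).$$
After rescaling it becomes $-\Lambda xyz+P_1(x)+P_2(y)+P_3(z)-2$, with $\Lambda\to\infty$ as $t\to0$. Along a compact part of the $x$-axis avoiding 0, the Morse lemma with parameters reduces it to $P_1(x)+O(1/\Lambda)-y'z'$. The same holds for the other axes. This accounts for $n-1$ critical points. Two more tend to the origin, with critical values tending to 1. The Milnor number is $n+1$, so there are no others.

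\smallskip
{\it Step 1: the class of $\cj$ is preserved.} Take monic $P_i$ with simple negative roots. The spheres lying over the segments between consecutive roots span a sublattice $A_{p-1}+A_{q-1}+A_{r-1}\subset L$. Complex conjugation acts on it as $-1$.

For $t\ll\rho\ll1$, the conditions $|x|^p=|y|^q=\rho>|z|^r$ cut out a torus in the fibre, by Rouch\'e's theorem. This torus stays away from the origin, so its class is monodromy invariant and lies in the radical. The class is non-zero, since $dx\,dy/F_z$ has a non-zero integral over it. Conjugation preserves this class.

Let $A$ be the lift of $\varphi(\cj)$ that fixes a point over our fibre. By the above, $A$ induces the conjugation on $L$, and its action on $h$ is the identity on a negative definite hyperplane. The intersection form has signature $(1,n-1)$ and $A$ preserves the cone $I_0$, so $A$ fixes all $h$. Thus $A^*\alpha_v=-\alpha_v+k_v$ with $k_v\in\Z$.

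By the Lefschetz formula, the real part of the fibre has Euler characteristic $2-n$. It is disconnected: our polynomial is positive on the boundary of the positive octant, and vanishes both inside and outside this octant. So its total mod 2 Betti number is at least $n+2$, which is the total Betti number of the complex fibre. By Smith theory, conjugation acts trivially on $L/2L$. Hence all $k_v$ are even, and $A$ fixes a real point $u_0$ at which all $\alpha_v$ are integers. This point defines an element of $G$ that conjugates $\varphi(\cj)$ to $\cj$.

\smallskip
{\it Step 2: split classes go to split classes.} We may assume $\varphi(\cj)=\cj$. Then $\varphi(G)$ is an abelian normal subgroup of $G\rtimes{\rm Aut}\,\Gamma$ whose elements are inverted by $\cj$. Suppose that it is not $G$. Then it contains an element lying over a transposition $\sigma$, say with $p=q$. So it contains $(1-\sigma)G$, and $\sigma$ acts trivially on this subgroup. But $\sigma$ inverts this subgroup, which has elements of order $p\ge3$. So $\varphi(G)=G$.

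\smallskip
{\it Step 3: the class of $\sigma\cdot\cj$ is preserved.} In Step 1 take $P_1=P_2$. The lift of $\varphi(\sigma)$ that fixes the chosen point commutes with $A$, so it fixes $u_0$. Hence $\varphi(\sigma\cdot\cj)$ is conjugate to $\sigma'\cdot\cj$ for some $\sigma'\in{\rm Aut}\,\Gamma$. By Step 2, $\sigma'$ is a transposition.

\smallskip
{\it Step 4: $p,q,r$ even.} Consider the signs $(+,+,-)$, for any order of the arms. By the implicit function theorem, we can choose $P_1,P_2$ near $(1+x)^p$, $(1+y)^q$ so that the fibre has singular points $A_{p-1}$ and $A_{q-1}$. Let $P_3$ vary, with leading coefficient $-1$. We get a connected family of fibres. It contains real fibres, and also a fibre with a third singular point $A_{r-1}$.

The stabilizer of a point over this last fibre has rank $n-1$. So its roots form a subsystem of full rank in $J(h)=\Gamma\sm v$, for some vertex $v$. We claim that $v=0$. To check this, order the exponents as $p\le q\le r$, so that $r\ge6$. If $v$ is adjacent to 0, there are at most two components. Otherwise $p=2$, and $\Gamma\sm v$ is one of
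$$D_{q+2}+A_{r-3},\qquad D_{r+2}+A_{q-3},\qquad E_7+A_{r-4}.$$
In the first two cases no subsystem of full rank has a component $A_{r-1}$. In the third case there is a component of even rank. This proves the claim.

So, up to symmetries and constants, the vanishing cycles of the first two singular points are the roots of the first two arms. Put $\beta=\sum_{j\ \rm odd}(\alpha_{1,j}+\alpha_{2,j})$. Modulo 2, it is the sum of the generators of the radicals of $A_{p-1}$ and $A_{q-1}$. Looking at a real fibre of our family, we see that conjugation fixes $\beta$ modulo $2L$.

On the other hand, $\beta=\zeta_{1,p}+\zeta_{2,q}+2\beta'$, where $\beta'$ is an integer combination of the $\zeta_v$, $v\in\Gamma$. So the lifts of the involution of a split model fix $\beta$ modulo $2L$ if and only if its first two signs agree. By Step 1 our model does not have three equal signs. Hence it is $(+,+,-)$. \epf

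\section{Strata of the model}
\label{strata}

\subsection{Reduction to finite groups}
Let $J\subset\Gamma$ be spherical and $\sigma$-invariant, with Weyl group $W_J$. Let $\M(J)$ be the open part of $\M$ where $J(h)\subset J$. Let $\M^J$ be defined like $\M$, but in the space $(\C^*)^\Gamma/W_J$ and using only the mirrors of $\Z^\Gamma\rtimes W_J$.

\begin{lemma}
\label{loc}
The inclusion $\M(J)\subset\M^J$ is a homotopy equivalence. It remains one if we remove from both spaces the set where $\alpha_v(h)=0$ for all $v$ in a given $\sigma$-invariant component of $J$.
\end{lemma}

\pf Choose a $\sigma$-invariant $h_0$ with $J(h_0)=J$. The subset $\M(J)$ is defined by the condition that $h$ lies in a convex open neighbourhood of $h_0$: the one where $\zeta\in\Omega$ and all positive roots not generated by $J$ are positive. The homotheties $h\mapsto h_0+s(h-h_0)$, $0<s\le1$, commute with $W_J$ and $\iota$. They preserve this neighbourhood and move any compact set into it. \epf

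\subsection{Diagrams of type $A$}
\label{typeA}
Put $\xi_{i,j}=t_{i,j}/t_{i,j-1}$. The reflection at the vertex $(i,j)$ transposes $\xi_{i,j}$ and $\xi_{i,j+1}$, and $e^{2\pi\ii\alpha_{i,j}}=\xi_{i,j+1}/\xi_{i,j}$. The same holds along the path through the first two arms if we put
\begin{equation}
\label{xi}
\xi_{1,1-j}=1/(\xi_{2,j}\,t_{3,1}),\qquad j\ge1,
\end{equation}
and similarly for the other pairs of arms. In the fundamental chamber, the moduli of the numbers $\xi$ do not increase along the path.

So the quotient by the Weyl group of a path is a space of unordered collections of non-zero numbers with a given product. If $\sigma$ fixes the path and its neighbours, the real points are the collections invariant under conjugation. The discriminant then consists of the collections with a multiple real element.

The components of its complement are contractible. We label them by monomials $X_+^aX_-^bX_0^m$, which record $a$ positive elements, $b$ negative elements and $m$ conjugate pairs. Such a monomial has {\em degree} $a+b+2m$ and {\em sign} $(-1)^b$. The letters $X_\pm$ are called {\em real}. For the second and third arms we use the letters $Y$ and $Z$.

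Let $N(k,s)$ be the number of monomials of degree $k$ and sign $s$. Then $N(k,s)=0$ for $k<0$, $N(0,-)=0$, and
$$N(2k,+)=N(2k+1,\pm)=N(2k+2,-)=\binom{k+2}2\qquad(k\ge0).$$

\subsection{The central cluster}
\label{cluster}
Let $K(h)$ be the component of $J(h)$ containing 0, or the empty set if $0\notin J(h)$. The {\em stratum} of $K$ is the part of $\M$ where $K(h)=K$.

The {\em boundary vertices} of $K=\Gamma_{a_1,a_2,a_3}$ are the three vertices $(i,a_i)$. For $K=\emptyset$ the only boundary vertex is 0. Removing the boundary vertices from $\Gamma$ leaves a spherical diagram $\hat K$, which consists of $K$ and three {\em tails}. The stratum of $K$ is closed in $\M(\hat K)$, and all other points of $\M(\hat K)$ have smaller clusters.

The space $\M^{\hat K}$ is fibred over the values of the boundary coordinates $t_v$. Its fibre is the product of a factor $A_K$ and the factors of the tails. The stratum corresponds to the subset $A_K^0\subset A_K$ where $\alpha_v(h)=0$ for all $v\in K$.

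In the complex quotient of the $K$-factor, these equations define the alcove $\Delta$ of the affine Weyl group of $K$. The involution $\iota$ acts on $\Delta$ by an automorphism $\theta$ of the extended diagram of $K$. Let $d$ be the number of pairs of nodes transposed by $\theta$. Call such a pair {\em free} if its two nodes are not adjacent.

\begin{lemma}
\label{cell}
Suppose that some node belongs to no free pair. Then $A_K^0$ is connected, and the component $U$ of $A_K$ containing it is contractible. If there is a free pair, then $U\sm A_K^0$ is also contractible. Otherwise $A_K^0$ is an open simplex and $(U,A_K^0)\cong(A_K^0\times\R^d,A_K^0\times0)$.
\end{lemma}

\pf Lift $\iota$ so that it preserves $\Delta$. The fixed set of the lift is $\Pi\times E$. Here the real parts run over the affine span $\Pi$ of the simplex $\Delta^\theta$. The imaginary parts run over the $(-1)$-eigenspace $E\cong\R^d$ of $\theta$.

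A point of $\Delta^\theta$ is non-discriminant exactly when the set of nodes vanishing at it has no $\theta$-invariant component, that is, consists of free pairs. So $A_K^0$ is $\Delta^\theta$ with all the facets that do not come from free pairs removed. Each removed facet lies on a $\theta$-invariant mirror, given by a fixed node or by the sum of two adjacent transposed nodes. Such a mirror contains the directions of $E$.

For each free pair take the product of its two reflections. These products generate a group $\Theta$, which is finite by our assumption. They act as reflections both on $\Pi$ and on $E$. The set $P=\Theta\cdot A_K^0$ is an open convex polytope in $\Pi$, bounded by invariant mirrors.

The stabilizer of a point of $P\times E$ is a product of two groups interchanged by $\iota$. So this point is non-discriminant. Moreover, near its image the real part of the quotient is the quotient of $\Pi\times E$ by the diagonal subgroup, which lies in $\Theta$. Thus the image of $P\times E$ is open in $A_K$. It is also closed, as the boundary of $P\times E$ is discriminant. Since $\Delta$ is a fundamental domain, we get $U=(P\times E)/\Theta$.

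So $U$ is contractible, and $U\sm A_K^0$ is homotopy equivalent to the unit sphere of $E$ modulo $\Theta$. If $\Theta\ne1$, this is the intersection of the sphere with a Weyl chamber, which is contractible. If $\Theta=1$, then $U=P\times E$. \epf

We build $\M$ by adding the strata in order of increasing $|K|$. At each step the new open set is the union of the old one and $\M(\hat K)$. In a split model the components of the tail factors are contractible. So, by Lemmas \ref{loc} and \ref{cell}, a component of a stratum with a free pair does not change the homotopy type, and any other component adds one $d$-cell.

\section{Results for the split classes}
\label{secsplit}

\subsection{The homotopy type}

\begin{definition}\rm
The complex $\K$ has two kinds of vertices, labelled by monomials $\mu$ in the nine letters:
\begin{itemize}
\item[--] $v_c\mu$, where $c=\pm1$, and $\mu$ has degree $p_i$ and sign $c\e_i$ in the $i$-th arm;
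\item[--] $w_s\mu$, where $s\in\{\pm1\}^3$, $s_1s_2s_3=1$, and $\mu$ has degree $p_i-1$ and sign $s_i\e_i$ in the $i$-th arm.
\end{itemize}
At a vertex $w_s\mu$, the letters $X_{cs_1}$, $Y_{cs_2}$, $Z_{cs_3}$ are said to have {\em colour} $c$. The {\em long} and {\em short} edges are, respectively,
\begin{align*}
v_+X_{s_1}Y_{s_2}Z_{s_3}\mu\ &\mbox{---}\ v_-X_{-s_1}Y_{-s_2}Z_{-s_3}\mu\qquad(s_1s_2s_3=-1),\\
w_sX_{cs_1}\mu\ &\mbox{---}\ v_cX_0Y_{cs_2}Z_{cs_3}\mu .
\end{align*}
The 2-cells are the triangles spanned by a vertex $w_sX_+X_-\mu$ and the ends of its two short edges of the first arm, and the squares with consecutive vertices
\begin{equation}
\label{sq}
\begin{aligned}
&w_sX_{cs_1}Y_{-cs_2}\mu, && v_cX_0Y_+Y_-Z_{cs_3}\mu,\\
&w_{s'}X_{-cs_1}Y_{cs_2}\mu, && v_{-c}X_+X_-Y_0Z_{-cs_3}\mu,
\end{aligned}
\end{equation}
where $s'=(-s_1,-s_2,s_3)$. We also include the analogous cells obtained by permuting the arms. Thus any two real letters of opposite colours at a $w$-vertex span one 2-cell.
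\end{definition}

Put
\begin{equation}
\label{D}
D=\sum_{(a_1,a_2,a_3)}\ \sum_{s}\ \prod_{i=1}^3N(p_i-a_i,\,s_i\e_i).
\end{equation}
Here $(a_1,a_2,a_3)$ runs over the distinct permutations of $(2,2,2k)$ with $k\ge1$, of $(2,3,4)$ and of $(2,3,5)$. The inner sum is over those $s\in\{\pm1\}^3$ for which the $s_i$ with even $a_i$ are all equal.

\begin{theorem}
\label{thK}
1. A split model complement is homotopy equivalent to the disjoint union of $\K$ and $D$ points.

2. The complex $\K$ has a nonpositively curved piecewise Euclidean metric.

3. If $p=2$, then $\K$ is homotopy equivalent to a graph. If $p=q=r$ is large enough, then $H_2(\K)\ne0$.
\end{theorem}

\pf 1. The components of a stratum are labelled by the signs of the boundary coordinates and the monomials of the tails. The stratum of $K=\emptyset$ gives the vertices $v_c\mu$, where $c$ is the sign of $t_0$. For $K\ne\emptyset$, let $s_i$ be the signs of the boundary coordinates.

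If $K$ has type $A_k$, its stratum consists of collections of $k+1$ numbers on one circle. The nodes of the extended diagram are the arcs between them, and $\theta$ is the conjugation. The arcs at the positive real axis lie in no free pair, so Lemma \ref{cell} applies. There is a free pair exactly when the collection contains at least two conjugate pairs. Otherwise $d$ is the number of its real elements. This leaves the following cases.

For $K=\{0\}$ we have two numbers whose product has sign $s_1s_2s_3$. They are conjugate if this sign is $+$, which gives a vertex $w_s\mu$. Otherwise they are real and opposite, which gives a 1-cell. On its two sides $t_0$ has the two possible signs $c$, and $\xi_{i,1}$ has sign $cs_i$. This is a long edge.

For $K=\Gamma_{2,1,1}$ we have a conjugate pair and a real number. If the real number is made the smallest in modulus, it joins the first tail and we reach a vertex $w_sX_{cs_1}\mu$. If it is made the largest, it is $\xi_{1,0}=t_0/(t_{2,1}t_{3,1})$. Then $t_0$ has sign $c$, and the pair joins the first tail. This is a short edge.

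For $K=\Gamma_{3,1,1}$ and $\Gamma_{2,2,1}$ we have a conjugate pair and two opposite real numbers. A small circle around the stratum passes through the six orderings of their three moduli. Consider first $\Gamma_{3,1,1}$. The two orderings in which the pair is largest lie in the stratum of $w_sX_+X_-\mu$. The other four lie, two by two, in the strata of two $v$-vertices, and these are separated by a long edge. This is a triangle. For $\Gamma_{2,2,1}$, the two orderings with the pair in the middle give two $w$-vertices, and those with the pair at either end give two $v$-vertices. By (\ref{xi}) this is the square (\ref{sq}).

Now let $K$ have type $D$ or $E$. Its extended diagram is a tree. So Lemma \ref{cell} applies, and there is a free pair unless $\theta=1$. The involution $\iota$ acts on the real parts as $-1$, followed by the translation by the sum of the fundamental coweights of those ends of $K$ at which $s_i=-1$. So $\theta=1$ if and only if $-1\in W_K$ and this sum lies in the root lattice. This means that $K$ is $D_{2k+2}$, $E_7$ or $E_8$, and the signs are as in (\ref{D}). These strata give $D$ vertices. They are isolated, since all cells of positive dimension have $|K|\le3$.

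\smallskip
2. Make each square a unit square, and each triangle a right isosceles triangle whose hypotenuse is the long edge. By the link condition \cite[II.5]{BH}, we must show that every cycle in the link of a vertex has length at least $2\pi$.

The link of a $w$-vertex is a simple graph with edges of length $\pi/2$. It is bipartite by colour, so the condition holds.

At $v_c\mu$, the short edges correspond to the divisors of $\mu$ such as $X_0Y_tZ_{t'}$. The long edges correspond to the divisors $X_{t''}Y_tZ_{t'}$ with $tt't''=-c$. A square joins two short edges of the same arm that differ in one index. So the squares give a subgraph of three disjoint 4-cycles, with edges of length $\pi/2$. A triangle joins $X_0Y_tZ_{t'}$ to $X_{t''}Y_tZ_{t'}$, by an edge of length $\pi/4$.

Thus a short edge is joined to at most one long edge, and a long edge to at most one short edge of each arm. So a cycle passing through one long edge passes through at least two. Between two successive ones it has length at least $\pi/4+\pi/2+\pi/4$. This proves the condition.

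\smallskip
3. Let $p=2$. The strata with $(1,1)\notin K$ form the union of $\M(\Gamma\sm0)$ and $\M(\Gamma\sm(1,1))$. By \S\ref{typeA}, these two sets and their intersection have contractible components. So the union is homotopy equivalent to a bipartite graph. This graph has one edge for each $v$-vertex together with a letter $X_+$ or $X_-$ dividing its monomial.

It remains to attach the short edges of the first arm, and the squares (\ref{sq}) and their analogues for the arms 1 and 3. Call the vertex of such a square that contains $X_0$ its {\em apex}, and the opposite vertex its {\em base}. The boundary of the square now consists of two short edges at the apex and the two edges of the bipartite graph at the base.

We show that any non-empty set of these squares has an edge lying in only one of them. Then the complex collapses to a graph. A short edge of the first arm lies in at most two squares, and they have the same apex. So we may assume that, with any square, our set contains all four squares with the same apex.

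Choose an apex with the largest exponent of $Y_0$, and among those one with the largest exponent of $Z_+$. Take its square (\ref{sq}) with $cs_3=-1$. Any other square with the same base has an apex with more letters $Y_0$, or with as many letters $Y_0$ and more letters $Z_+$. So the edges at this base lie in only one square of our set.

Finally, let $p=q=r\to\infty$. For fixed signs, each kind of cell has $(1+o(1))(p^2/8)^3$ labels. There are $2+4$ kinds of vertices, $4+24$ kinds of edges and $12+12$ kinds of 2-cells. So $\chi(\K)=(2+o(1))(p^2/8)^3$. By Theorem \ref{thcount} below, $\K$ has only $O(p^2)$ components. Hence $H_2(\K)\ne0$. \epf

\subsection{Enumeration of components}
Let $e$ be the number of even $p_i$, and put $\nu=(n-|e-1|)/2$. Let $\kappa$ be the number of $s\in\{\pm1\}^3$ such that $s_1s_2s_3\,s_i^{p_i}=\e_i$ for all $i$. Thus $\kappa$ is $0$ or $2^{|e-1|}$.

Call a vertex of $\K$ {\em blocked} if it is a $w$-vertex without real letters, or a $v$-vertex with real letters in at most one arm. Such vertices are isolated. Their number $B$ is as follows.
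\begin{itemize}
\item[--] If $e=0$, then $B=1$ for $\e_1\e_2\e_3=1$, and $B=0$ otherwise.
\item[--] If $e=1$, then $B=0$.
\item[--] If $e\ge2$, then $B$ is the sum of $N(p_k,\e_i\e_k)$ over the pairs $\{i,j\}$ with $p_i,p_j$ even and $\e_i=\e_j$, where $k$ is the third index. If $e=3$ and all $\e_i$ are equal, subtract 2 from this sum.
\end{itemize}

\begin{theorem}
\label{thcount}
The number of components of a split model complement is
\begin{equation}
\label{count}
\begin{cases}(\kappa+1)(\nu+1)+B+D&\mbox{if }\kappa>0,\\ \nu+2+B+D&\mbox{if }\kappa=0.\end{cases}
\end{equation}
\end{theorem}

The {\em weight} of a vertex is its number of letters $X_0,Y_0,Z_0$, plus one for a $w$-vertex. It is constant on each component of $\K$. The next lemma is a case of the known description of the orbits of transvection groups over $\Z/2$, cf.~\cite{Ja}. We give a direct proof.

\begin{lemma}
\label{wt0}
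There are $\kappa+2$ components of weight $0$.
\end{lemma}

\pf A vertex of weight 0 is determined by the exponents $(j_1,j_2,j_3)$ of $X_-,Y_-,Z_-$. This is a point of the box $\prod[0,p_i]$ such that $\e_i(-1)^{j_i}$ does not depend on $i$. Each unit cube has two such points, at the ends of a diagonal. This diagonal is an edge of $\K$ for the black cubes of a chessboard colouring. So the isolated vertices are the corners of the box that lie in white cubes. There are $\kappa$ of them.

Our box contains a $2\times3\times3$ box. Up to reflections, the graph in this smaller box has the isolated vertex $(0,0,0)$ and the two components
\begin{gather*}
\{(1,1,1),(2,0,0),(0,2,0),(0,0,2),(2,2,2),(1,3,3)\},\\
\{(1,3,1),(1,1,3),(2,2,0),(0,2,2),(2,0,2)\}.
\end{gather*}
They remain distinct in the larger box. Indeed, the number of plus letters of $v_c\mu$, minus the number of its minus letters, minus $c$, is constant modulo 8 along the edges. Its values on the two components differ by 4.

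Now enlarge the box one layer at a time. Each new edge has an end in the old box. Suppose that this end was an isolated corner, say $(a,0,0)$. Then the other end $(a+1,1,1)$ is also joined to $(a,2,2)$, which is not a corner. So no new component with an edge appears. \epf

\begin{lemma}
\label{wt1}
The non-blocked vertices of positive weight $m$ have $m\le\nu$. They form $\kappa+1$ components if $m<\nu$, and $\max(\kappa,1)$ components if $m=\nu$.
\end{lemma}

\pf Each non-blocked $v$-vertex of positive weight is adjacent to a $w$-vertex, so we consider only $w$-vertices. Such a vertex has $\ell=n+1-2m$ real letters. If $n_i$ of them lie in the $i$-th arm, then $n_i\le p_i-1$ and $n_i\equiv p_i-1 \bmod 2$. So $\ell>0$ means $m\le\nu$.

Paths of two short edges give the following moves.
\begin{itemize}
\item[(M1)] Two real letters of one arm change places with a non-real letter of another arm. If the two letters have the same colour, then $s$ and all the colours are preserved. If not, the two new letters again have opposite colours. The third arm and its colours do not change.
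\item[(M2)] Two letters of opposite colours in different arms both change sign, as in (\ref{sq}).
\end{itemize}
By (M1) we can pass to any admissible distribution $(n_1,n_2,n_3)$ with sum $\ell$.

Call a $w$-vertex {\em monochrome} if all its real letters have the same colour $c$. Its neighbours have no long edges, and are adjacent only to monochrome vertices with the same $s$ and $c$. The conditions on the signs read $\e_i=c(cs_i)^{p_i}$, and they have $\kappa$ solutions. So the monochrome vertices give $\kappa$ components for each $m$.

It remains to study the other vertices, which we call {\em mixed}. Fix a distribution. A vertex is then a point $(j_1,j_2,j_3)$ of the box $\prod[0,n_i]$ with $\prod\e_i(-1)^{j_i}=1$. Give the segment $[j,j+1]$ of the $i$-th axis the colour $\e_i(-1)^j$. The move (M2) is a simultaneous step along two segments of opposite colours.

Suppose that all $n_i\ge1$. Call a unit cube mixed if its three colours are not all equal. Each mixed vertex lies in a mixed cube. The four vertices in a mixed cube are connected by (M2). Two cubes with a common edge have a common vertex of $\K$.

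If $m\le\nu-2$, we can choose a distribution with all $n_i\ge1$ and two of them at least 2. A cube that shares a face or an edge with a non-mixed cube is mixed. So a path of face-adjacent cubes can bypass each non-mixed cube on it: directly if the path turns there, and through a side neighbour if it does not. Thus the mixed vertices form one component.

If $m=\nu-1$, there is also exactly one mixed component. We check this for each $e$, numbering the arms suitably.

For $e=3$ use $(1,1,3)$. Unless all $\e_i$ are equal, we can choose the third arm so that $\e_1\ne\e_2$, and then all three cubes are mixed. If all $\e_i$ are equal, only the middle cube is mixed.

For $e=2$ use $(1,1,2)$. One or both of its two cubes are mixed.

For $e=1$ use $(1,2,0)$. There are two mixed vertices, and they are joined by (M2).

For $e=0$ use $(2,2,0)$. If $j_1+j_2$ is even, the mixed corners are joined to the centre. If it is odd, each vertex has one pair of letters of opposite colours and one pair of a common colour $c$. By (M1) the two pairs can be moved to any two arms without changing $c$, and (M2) changes $c$.

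Finally, if $m=\nu$, use the distributions $(2,0,0)$, $(1,0,0)$, $(1,1,0)$, $(1,1,1)$ for $e=0,1,2,3$. If $\kappa>0$, all their vertices are monochrome. If $\kappa=0$, all are mixed, and they are connected by (M2). \epf

\noindent{\it Proof of Theorem \ref{thcount}.} Add up the numbers from Lemmas \ref{wt0} and \ref{wt1}, the $B$ blocked vertices, and the $D$ points from Theorem \ref{thK}. \epf

\section{Results for the non-split classes}

\begin{theorem}
\label{thns}
Each component of a non-split model complement is contractible or homotopy equivalent to a circle. The components are listed below, where $\mu$ is a monomial in $Z_+,Z_-,Z_0$.
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
Component & Degree of $\mu$ & Sign of $\mu$ & Circle if and only if\\
\hline
$A\mu$ & $r+1$ & $\e$ & $\mu$ is a power of $Z_0$\\
$C_j\mu$, \ $2\le j\le p$ & $r-1$ & $\e$ & $j<p$\\
$D_{k+2}\mu$, \ $k\ge3$ odd & $r-k$ & $\e$ & always\\
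$E_6\mu$ & $r-2$ & any & $p>3$\\
\hline
\end{tabular}
\end{center}
In particular, their number is
\begin{equation}
\label{count2}
N(r+1,\e)+(p-1)N(r-1,\e)+\sum_{k\ge3\ \rm odd}N(r-k,\e)+\lfloor r^2/4\rfloor .
\end{equation}
\end{theorem}

\pf Here $t_0$ and the $t_{3,j}$ are real, and $t_{2,j}=\bar t_{1,j}$. The factor formed by the two conjugate tails is a space of complex collections with a given product, so it is an affine space.

{\it Clusters not containing $(3,1)$.} Their strata form the set
$$\M'=\M(\Gamma\sm0)\cup\M(\Gamma\sm(3,1)).$$
The components of $\M(\Gamma\sm0)$ are contractible. They are labelled by the sign $c$ of $t_0$ and a monomial $\mu$ of degree $r$ and sign $c\e$.

By (\ref{xi}), the path through the first two arms gives the collections of $2p$ numbers that have a given product and are invariant under $\xi\mapsto1/(t_{3,1}\bar\xi)$. If $t_{3,1}<0$, this involution has no fixed points. So the whole affine space of such collections is non-discriminant.

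If $t_{3,1}>0$, these collections are the roots of real trigonometric polynomials with a fixed leading term. Those with no roots on the fixed circle form two convex components, distinguished by $c$. Let $C_j$, $1\le j\le p$, be the set of those with $2j$ simple roots on the circle. The sets of $2j$ points on a circle with a given product form an open simplex. So $C_j$ is homotopy equivalent to the $(p-j)$-th symmetric power of a punctured disc. This is a homotopy circle for $j<p$, and a point for $j=p$.

The intersection $\M(\Gamma\sm\{0,(3,1)\})$ has contractible components, and it misses the sets $C_j$. Each of the convex components with $t_{3,1}>0$ contains one component of this intersection. Each component with $t_{3,1}<0$ contains two, and joins the labels $(+,Z_-\mu)$ and $(-,Z_+\mu)$.

Replace the label $(c,\mu)$ by $Z_c\mu$. We conclude that $\M'$ consists of the sets $C_j\mu$ and of contractible components $\M'_\lambda$. There is one $\M'_\lambda$ for each monomial $\lambda$ of degree $r+1$ and sign $\e$ that contains a real letter.

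{\it The clusters $\Gamma_{1,1,k}$.} Their strata lie in $\M''=\M(\Gamma\sm\{(1,1),(2,1)\})$. The components $\M''_\lambda$ of this set are labelled by the monomials $\lambda$ of degree $r+1$ and sign $\e$, which describe the collection $\xi_{3,0},\dots,\xi_{3,r}$. The argument of $t_{1,1}$ is a homotopy equivalence from each of them to a circle.

The set $\M''_\lambda\cap\M'$ has at most two components. If $Z_0$ divides $\lambda$, there is one where the two largest numbers are conjugate. It is the whole set $C_1(\lambda/Z_0)$. If $\lambda$ has a real letter, there is one where the largest number is real, and it lies in $\M'_\lambda$. The gluing that gave $\M'_\lambda$ applies to it for each fixed argument of $t_{1,1}$, and shows that its inclusion in $\M''_\lambda$ is a homotopy equivalence.

So $A\lambda=\M''_\lambda\cup\M'_\lambda$ is contractible if $\lambda$ has a real letter. Otherwise $A\lambda=\M''_\lambda$ is a homotopy circle.

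{\it The remaining clusters.} These are $\Gamma_{2,2,k}=D_{k+2}$ with $k\ge2$, and $\Gamma_{3,3,2}=E_6$. Apply Lemma \ref{cell} in each fibre over the boundary coordinates. A stratum with $\theta\ne1$ has a free pair, so it does not change the homotopy type.

The equality $\theta=1$ requires $-\sigma\in W_K$, so $K$ is $E_6$, or $D_{k+2}$ with $k$ odd. The automorphism $\theta$ does not depend on the argument of the complex boundary coordinate, and it is trivial when all boundary coordinates are positive. Changing the sign of the real boundary coordinate composes $\iota$ with the translation by the coweight of the end of the third arm. This coweight lies in the root lattice for $E_6$, but not for $D_{k+2}$.

So we get the new components $D_{k+2}\mu$ and $E_6\mu$. Each is homotopy equivalent to the circle of arguments of the complex boundary coordinate, or to a point if that coordinate is frozen. \epf

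\section{The case of parabolic singularities}
\label{secpar}

We use the labels of \cite{V2} for the components: the pictures in its Fig.~1, and the invariants Ind and Card in its Table~3.

\begin{theorem}
\label{thpar}
The following components are homotopy equivalent to a circle:
\begin{itemize}
\item[--] the components $(d)$, $(e)$, $(g)$ of $X_9^+$, and their negatives for $X_9^-$;
\item[--] the component of $P_8^1$ with ${\rm Ind}=-1$;
\item[--] the five components of $P_8^2$ with ${\rm Card}$ equal to $156$, $1216$, $1318$, $844$ and $844$.
\end{itemize}
All other components for all parabolic singularities are contractible.
\end{theorem}

The discriminant is topologically trivial along the modulus (\cite{Lo77}, \cite[\S1.2]{V2}). So we may fix a value of the modulus, and we choose one with $j$-invariant different from 1728.

\begin{proposition}
\label{dictpar}
The discriminant complement of a parabolic singularity is homeomorphic to a model complement. For $P_8$ the model can be taken non-split. The real number $e^{2\pi\ii\tau}$ is positive for $P_8^2$, $X_9^\pm$, $X_9^2$, $J_{10}^3$, and negative for $P_8^1$, $X_9^1$, $J_{10}^1$.
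\end{proposition}

\pf Lift the complex conjugation of $S\sm0$ to $\Omega$. The lift descends to $\Omega/\C{\bf m}=E_{n-1}\otimes\C$. There it normalizes the lattice of translations $E_{n-1}\otimes(\Z+\tau\Z)$, so it is affine.

Every automorphism of $W(E_{n-1})$ that preserves the reflections is inner. So the linear part is $w\otimes k$, where $w\in W(E_{n-1})$ and $k$ is an antilinear involution of the period lattice. Choose the basis $(1,\tau)$ so that $k(1)=-1$, or $k(1)=1$ in the case $P_8$. Then the lift normalizes $\Z^\Gamma$, which is the preimage of $E_{n-1}\otimes1$.

The component of the lift along ${\bf m}$ is an affine function plus a function on $\Omega/\C{\bf m}$. Since $\tilde W$ consists of affine maps, the second derivatives of this function are periodic under the whole lattice, hence constant. Its first derivatives are $\Z^\Gamma$-periodic, so they are constant too. Thus the lift is affine, and Lemma \ref{nf} applies.

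For $P_8$, the action on $h$ modulo ${\bf m}$ has linear part $-w\notin W(E_6)$, so the model is non-split. Finally, a real $e^{2\pi\ii\tau}$ is positive exactly when $j(\tau)>1728$. This holds when the cubic curve has two real components, when the binary quartic has 0 or 4 real roots, and when the binary cubic has 3 real roots. \epf

\noindent{\it Proof of Theorem \ref{thpar}.}
The number $e^{2\pi\ii\tau}$ is the product of the frozen coordinates, raised to the marks of the ends of the arms. So its sign is $\e_1\e_3$ for $(2,3,6)$ and $\e_2\e_3$ for $(2,4,4)$. For the non-split models it is $+$ for $(4,4,2)$ and $\e$ for $(3,3,3)$.

{\it The classes $J_{10}$ and $X_9$.} Table \ref{t2} lists all split models up to (\ref{signs}) and symmetry. The numbers of cells come from the definition of $\K$, and $b_0(\K)$ comes from Theorem \ref{thcount}. Since $\K$ is homotopy equivalent to a graph, $b_1=b_0-\chi$.

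\begin{table}[h]
\caption{Split parabolic models with $p=2$}
\label{t2}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$(p,q,r)$ & Signs & Vertices & Edges & 2-cells & $b_0(\K)$ & $b_1(\K)$ & $D$ & Total\\
\hline
$(2,3,6)$ & $+++$ & 156 & 216 & 78 & 18 & 0 & 15 & 33\\
$(2,3,6)$ & $++-$ & 132 & 216 & 90 & 6 & 0 & 7 & 13\\
$(2,4,4)$ & $+++$ & 153 & 168 & 48 & 33 & 0 & 19 & 52\\
$(2,4,4)$ & $++-$ & 108 & 168 & 68 & 8 & 0 & 6 & 14\\
$(2,4,4)$ & $+--$ & 99 & 168 & 72 & 6 & 3 & 1 & 7\\
\hline
\end{tabular}
\end{table}

By Theorem \ref{thns}, each non-split model $(4,4,2)$ has seven components, three of which are circles.

By Proposition \ref{dictpar}, rows 1, 2 and 4 of the table describe $J_{10}^3$, $J_{10}^1$ and $X_9^1$. The class $X_9^2$ has more than seven topological types of smoothings, so it is described by row 3.

The components $(d)$, $(e)$, $(g)$ of $X_9^+$ have non-zero first cohomology, by the explicit loops of \cite[\S2.4]{V2}. So $X_9^+$ is described by row 5 or by a non-split model. In either case there are seven components, each homotopy equivalent to a graph, and their total first Betti number is 3. Hence these three components are circles and the others are contractible. The class $X_9^-$ is obtained by changing the sign of the function.

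{\it The classes $P_8$.} Apply Theorem \ref{thns} with $p=r=3$. For $\e=-1$ there are seven components, one of which is a circle. By \cite[\S4.5]{V2}, this is the component of $P_8^1$ with ${\rm Ind}=-1$.

For $\e=1$ there are fifteen components. The circles are
$$AZ_0^2,\qquad C_2Z_+^2,\qquad C_2Z_-^2,\qquad C_2Z_0,\qquad D_5 .$$
To name them, take the lift of $\iota$ that fixes a generic point over a component. Let $\delta$ be the dimension of the $(-1)$-eigenspace of its action on $h$. If $\mu$ has $m$ letters $Z_0$, then $\delta=2+m$ for $A\mu$, $\delta=2+j+m$ for $C_j\mu$, and $\delta=6$ for $D_5$ and $E_6\mu$.

Complex conjugation has trace zero on the radical of $L$. On the quotient it has trace $\pm(6-2\delta)$, with the same sign for all components. The real surface has Euler characteristic $1+2\,{\rm Ind}$, and $-3\le{\rm Ind}\le1$ \cite[\S4.2]{V2}. So the Lefschetz formula gives ${\rm Ind}=3-\delta$.

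Thus the first three circles are the three components with ${\rm Ind}=-1$. They have ${\rm Card}=1318,844,844$.

The fourth circle is the only one with ${\rm Ind}=-2$. So it is invariant under the involution $f(x,y,z)\mapsto-f(-x,-y,-z)$. This involution interchanges the two components with ${\rm Card}=336$, so the circle has ${\rm Card}=1216$.

The components with ${\rm Ind}=-3$ are $E_6Z_+$, $E_6Z_-$, $C_3Z_0$ and $D_5$. The same involution acts by $t_v\mapsto(-1)^{m_v}t_v$. It changes the sign of $t_{3,2}$, so it interchanges the first two. On $C_3Z_0$ the set $J(h)$ is constant, of type $A_5+A_1$. So the closure of this component in $S\sm0$ contains only singularities of type $A$. The component with ${\rm Card}=156$ is invariant under the involution, and has a $D_5$ singularity in its closure \cite[\S4.6]{V2}. Hence it is the circle $D_5$. \epf

\begin{thebibliography}{99}

\bibitem{AVGZ} V.I.~Arnold, S.M.~Gusein-Zade, A.N.~Varchenko, {\it Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.

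\bibitem{BH} M.~Bridson, A.~Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{FK} S.~Finashin, V.~Kharlamov, {\it On affine real cubic surfaces}, arXiv:2208.09502.

\bibitem{FN} R.~Fox, L.~Neuwirth, {\it The braid groups}, Math. Scand. 10 (1962), 119--126.

\bibitem{Ga} A.M.~Gabrielov, {\it Dynkin diagrams of unimodal singularities}, Funct. Anal. Appl. 8 (1974), 192--196.

\bibitem{Ja} W.A.M.~Janssen, {\it Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. 266 (1983), 115--133.

\bibitem{Lo76} E.~Looijenga, {\it Root systems and elliptic curves}, Invent. Math. 38 (1976), 17--32.

\bibitem{Lo77} E.~Looijenga, {\it On the semi-universal deformation of a simple-elliptic hypersurface singularity. I: Unimodularity}, Topology 16 (1977), 257--262.

\bibitem{Lo78} E.~Looijenga, {\it On the semi-universal deformation of a simple-elliptic hypersurface singularity. II: The discriminant}, Topology 17 (1978), 23--40.

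\bibitem{LoR} E.~Looijenga, {\it The discriminant of a real simple singularity}, Compositio Math. 37 (1978), 51--62.

\bibitem{Lo80} E.~Looijenga, {\it Invariant theory for generalized root systems}, Invent. Math. 61 (1980), 1--32.

\bibitem{Lo81} E.~Looijenga, {\it Rational surfaces with an anti-canonical cycle}, Ann. of Math. 114 (1981), 267--322.

\bibitem{PS} H.~Park, D.~Shin, {\it Smoothing components of cusp singularities}, arXiv:2612.21392.

\bibitem{V1} V.A.~Vassiliev, {\it Complements of discriminants of real parabolic function singularities}, arXiv:2208.10929.

\bibitem{V2} V.A.~Vassiliev, {\it Complements of discriminants of real parabolic function singularities.~II}, arXiv:2512.12738.

\bibitem{Viro} O.Ya.~Viro, {\it Real algebraic plane curves: constructions with controlled topology}, Leningrad Math. J. 1 (1990), 1059--1134.

\bibitem{W1} C.T.C.~Wall, {\it Real forms of cusp singularities.~II}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 193--201.

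\bibitem{W2} C.T.C.~Wall, {\it Deformations of real singularities}, Topology 29 (1990), 441--460.

\end{thebibliography}

\end{document}
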